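\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QG}{\Q_\Gamma}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\conv}{\operatorname{conv}}
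\newcommand{\Claim}[2]{\medskip\noindent{\sc Claim #1:} {\sl #2}\smallskip}

\title{Defect residues and the range of the orbit equivalence invariant
for free minimal Cantor actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a minimal homeomorphism of a Cantor set $X$, and let $\Gamma$ be a
countably infinite amenable group. We determine when $X$ admits a free minimal
$\Gamma$-action with exactly the same invariant probability measures as $S$.
The only obstruction is a group $\QG$ of rational numbers, each of which must
occur as the mean of an integer-valued continuous function. This group equals
$\Z$ if and only if $\Gamma$ is torsion-free, but it is not determined by the
orders of the finite subgroups. In particular, for every $D$, every minimal
Cantor $\Z$-system is orbit equivalent to a free minimal $\Z^D$-system. This
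identifies the range of the invariant of Giordano, Matui, Putnam and Skau. The
proof assigns a \emph{residue} to each finite defect in a configuration, and
uses these residues to control pattern frequencies exactly.

\medskip
{\footnotesize
\noindent{\bf MSC:} 37B05 (primary), 37A20, 37B51 (secondary)\\
{\bf Keywords:} Cantor minimal system, orbit equivalence, amenable group,
subshift, cocycle, defect, dimension group.}
\end{abstract}

Up to orbit equivalence, a minimal homeomorphism of the Cantor set is
determined by the values of its invariant measures on clopen sets \cite{GPS}.
These values form a simple dimension group, and every noncyclic simple
dimension group without infinitesimals occurs \cite{HPS}. Giordano, Matui,
Putnam and Skau \cite{GMPS1,GMPS2} extended the classification to minimal
actions of $\Z^D$, and showed that each of them is orbit equivalent to a
$\Z$-action. Their work leaves the converse open, and so raises three questions.
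\begin{enumerate}
\item\label{Q:ZD} Is every minimal Cantor $\Z$-system orbit equivalent to a
\emph{free} minimal $\Z^D$-system? Equivalently, does the invariant have the
same range for every $D$?
\item\label{Q:amen} Given an amenable group $\Gamma$, which minimal
homeomorphisms share their set of invariant measures with a free minimal
$\Gamma$-action?
\item\label{Q:tors} A finite subgroup of order $n$ forces a clopen set of
measure $1/n$. Are there any other obstructions?
\end{enumerate}
The closest earlier result is due to Cortez and Petite \cite{CP}, who answered
question \#\ref{Q:ZD} affirmatively for Toeplitz systems. If one only asks for
the simplex of invariant measures up to affine homeomorphism, then much more is
known \cite{CP,CC,FH}, but this forgets the clopen values. The constructions in
\cite{CP,CC} use nested tilings with one shape at each level. Such a hierarchy
makes the reciprocal of each tile volume a clopen value, so it cannot produce a
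group such as $\Z+\sqrt2\,\Z$. We know of no earlier complete answer to
question \#\ref{Q:ZD} for any $D\geq2$.

We will answer all three questions. The answer to \#\ref{Q:ZD} is yes. The
answer to \#\ref{Q:amen} is a single divisibility condition, which is vacuous
when $\Gamma$ is torsion-free. The answer to \#\ref{Q:tors} is also yes: a
two-dimensional cocycle can force further divisibility.

We take the term ``residue'' from Pivato's theory of crystallographic defects \cite{Piv}.
There, a defect receives an algebraic invariant, its residue, by evaluating a
locally determined cochain on a cycle of the tile complex, and these invariants
behave naturally under block maps. Our residues resemble these in the top degree, and
make sense over any group. Instead of using residues to show that a defect
persists, we use them to correct errors in pattern frequencies. The corrections
are exact, so they can be kept inside a prescribed countable group. They are
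inserted into an approximation scheme of Jewett--Krieger type (compare
\cite{Wei}).

In \S\ref{S:res} we introduce a class of subshifts of finite type whose
frequencies are governed by residues. In \S\ref{S:obs} we define the
obstruction $\QG$ and address question \#\ref{Q:tors}. In \S\ref{S:real} we
answer questions \#\ref{Q:ZD} and \#\ref{Q:amen}. Sections \ref{S:obs} and
\ref{S:castle} can be read in either order, and \S\ref{S:model} needs both. The
principal statements are Theorem \ref{T:main} and Corollary \ref{C:main}.

\paragraph{Preliminaries \& Notation:}
Throughout, $\Gamma$ is a countably infinite amenable group with identity $e$.
A \emph{$\Gamma$-space} is a nonempty, compact, metrizable, zero-dimensional
space $Y$ on which $\Gamma$ acts by homeomorphisms. A \emph{morphism} is a
continuous equivariant map. We write $M(Y)$ for the set of invariant Borel
probability measures; it is nonempty by amenability. The space is \emph{free}
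if $gy\neq y$ for all $y\in Y$ and $g\neq e$. If $E\subset\Gamma$ is finite,
then a set $U\subset Y$ is \emph{$E$-separated} if $U\cap gU=\emptyset$ for all
$g\in E\setminus\{e\}$. In a free $\Gamma$-space, every clopen set has a finite
partition into $E$-separated clopen sets. A nonempty finite set
$T\subset\Gamma$ is \emph{$(E,\eta)$-invariant} if fewer than $\eta|T|$ elements
$t\in T$ have $Et\not\subset T$.

For a finite alphabet $\sA$, the group acts on $\sA^\Gamma$ by
$(g\ba)_h:=a_{hg}$. Morphisms $\psi:Y\to\sA^\Gamma$ correspond to continuous
\emph{colourings} $c:Y\to\sA$, via $\psi(y)_g=c(gy)$.

Let $R$ be a subgroup of $\R$. An $R$-valued \emph{charge} on $Y$ is a
homomorphism $\nu:C(Y,\Z)\to R$ with $\nu(f\circ g)=\nu(f)$ for all $f$ and all
$g\in\Gamma$. Its \emph{mass} is $\nu(1)$. No positivity or boundedness is
required. We apply charges coordinatewise to $\Z^n$-valued functions.

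We give $\R^n$ the $\ell^1$ norm. For a convex set $\Delta$, we write
$\aff\Delta$ for its affine hull and $\ri\Delta$ for its interior in
$\aff\Delta$. If $\Lambda\leq\Z^n$, and $R$ is a group of real numbers or of
real functions, then $\Lambda\otimes R\subset R^n$ is the set of finite sums
$\sum r_i\lambda_i$ with $r_i\in R$ and $\lambda_i\in\Lambda$. All partitions
are finite and have nonempty atoms.

\section{Residues of Finite Defects}\label{S:res}

The statements of this section that are needed later are Lemma \ref{L:extend},
Theorem \ref{T:residue} and Proposition \ref{P:freq}.

\subsection{Roomy subshifts}

Let $F=F^{-1}$ be a finite subset of $\Gamma\setminus\{e\}$. For each $f\in F$,
let $\sC_f\subset\sA\times\sA$ be a set of \emph{compatible} pairs, where
$(a,b)\in\sC_f$ iff $(b,a)\in\sC_{f^{-1}}$. These data define a subshift of
finite type
\[
\gA:=\{\ba\in\sA^\Gamma\ ;\ (a_h,a_{fh})\in\sC_f
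\text{ for all }h\in\Gamma,\ f\in F\}.
\]
We call $\gA$ \emph{roomy} if, for any two families $(a_f)_{f\in F}$ and
$(b_f)_{f\in F}$ of symbols, some $c\in\sA$ satisfies $(c,a_f)\in\sC_f$ and
$(c,b_f)\in\sC_f$ for all $f\in F$. This strengthens the single-site
fillability of \cite{MP}. In a roomy subshift, any partial configuration that
violates no constraint can be completed, one site at a time.

\begin{example}\label{X:roomy}
(a) Full shifts are roomy (take $F=\emptyset$), and so are finite products of
roomy subshifts.

(b) Let $\Col(F)$ be the subshift with $2|F|+1$ symbols and constraints
$a_h\neq a_{fh}$ for $f\in F$. It is roomy, and no element of $F$ fixes any of
its points.

(c) Fix finite symmetric sets $F_1\subset F_2\subset\cdots$ with union
$\Gamma\setminus\{e\}$, and define
\[
\Omega_N:=\prod_{n\leq N}\Col(F_n),\qquad \Omega:=\prod_{n\geq1}\Col(F_n).
\]
Each $\Omega_N$ is roomy, and $\Omega$ is a free $\Gamma$-space. Every invariant
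measure on $\Omega_N$ lifts to one on $\Omega$, by taking a product.
\hfill$\diamondsuit$
\end{example}

The next lemma is the usual greedy colouring argument (see \cite{KST}).

\begin{lemma}\label{L:extend}
Let $\gA$ be roomy, let $Y$ be a free $\Gamma$-space, and let $B\subset Y$ be
clopen. Suppose $c:B\to\sA$ is continuous, and $(c(y),c(fy))\in\sC_f$ whenever
$f\in F$ and $y,fy\in B$. Then $c$ extends to the colouring of a morphism
$Y\to\gA$.
\end{lemma}
\begin{proof}
Order $\sA$, and partition $Y\setminus B$ into $F$-separated clopen sets. Treat
these sets in turn, giving each point $y$ the least symbol compatible with the
colours already assigned to its neighbours $fy$.
\end{proof}

Taking $B=\emptyset$ shows that every free $\Gamma$-space has a morphism into
every roomy subshift, and hence into $\Omega$.

\subsection{Residues}

Let $\gA$ be roomy and let $\sP$ be a clopen partition of $\gA$. Let
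$\kappa:\gA\to\Z^\sP$ send each configuration to the basis vector of its atom.
Fix a finite \emph{window} $W\ni e$ such that $\kappa(\ba)$ depends only on
$\ba|_W$. Then $\kappa(g\ba)$ depends only on $\ba|_{Wg}$.

Two configurations $\ba,\bb\in\gA$ are \emph{homoclinic} if they differ at only
finitely many sites. We regard one as a finite defect in the other, with
\emph{residue}
\[
\Res(\ba,\bb):=\sum_{g\in\Gamma}\big(\kappa(g\ba)-\kappa(g\bb)\big)\ \in\ \Z^\sP.
\]
The \emph{residue lattice} $\Lambda=\Lambda(\gA,\sP)$ is the subgroup generated
by all residues. Clearly $\Res(g\ba,g\bb)=\Res(\ba,\bb)$.

Residues can be transplanted. Suppose that $\ba$ and $\bb$ agree outside a
finite set $J\ni e$, and put $J^+:=FJ\cup WW^{-1}J$. Suppose $\bc\in\gA$ agrees
with $\ba$ on $J^+$, and let $\bc'$ be the result of overwriting $\bc$ with
$\bb$ on $J$. Every constraint or window which meets $J$ lies in $J^+$, so
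\begin{equation}\label{E:transplant}
\bc'\in\gA\qquad\text{and}\qquad\Res(\bc,\bc')=\Res(\ba,\bb).
\end{equation}

\begin{remark}
If $\Gamma=\Z^D$, then $\kappa$ is a $D$-dimensional equivariant cocycle in the
sense of \cite[\S4.1]{Piv}. Two homoclinic configurations give two sections of
the tile complex whose difference is a finite $D$-cycle, and $\Res(\ba,\bb)$ is
the value of $\kappa$ on this cycle. A charge is a homomorphism on the top
equivariant cohomology group. The same sums occur as Gibbs cocycles; see
\cite{CM}.\hfill$\diamondsuit$
\end{remark}

\begin{thm}\label{T:residue}
Let $Y$ be a free $\Gamma$-space with an $R$-valued charge $\nu$. For any two
morphisms $\psi_0,\psi_1:Y\to\gA$, we have
$\nu(\kappa\circ\psi_0)-\nu(\kappa\circ\psi_1)\in\Lambda\otimes R$.
\end{thm}

The proof deforms one morphism into the other. Homotopies between block maps
are studied systematically in \cite{PS}.

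\begin{proof}
Let $c_0,c_1$ be the two colourings. Partition $Y$ into
$(F\cup WW^{-1})$-separated clopen sets $U_1,\dots,U_r$.

\Claim{1}{One can pass from $c_0$ to $c_1$ through colourings of morphisms
$Y\to\gA$, in $2r$ steps, each of which changes the colouring on only one
$U_i$.}

For $i=1,\dots,r$ in turn, recolour each $y\in U_i$ with the least symbol that
is compatible both with the current colours and with the $c_1$-colours of its
neighbours. This is possible because $\gA$ is roomy. In the resulting colouring
$b$, we have $(b(y),c_1(fy))\in\sC_f$ for all $y$ and $f$. So we may now replace
$b$ by $c_1$ on $U_1,\dots,U_r$ in turn. This proves Claim 1.

\medskip
It therefore suffices to treat the case where $c_0=c_1$ outside one set
$U=U_i$. For $y\in U$, let $\psi^\bullet(y)$ be $\psi_0(y)$ with the symbol at
$e$ replaced by $c_1(y)$. It belongs to $\gA$, since $U$ is $F$-separated. For
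$w\in W$, define $\lambda_w:Y\to\Z^\sP$ to be zero outside $U$, and
\[
\lambda_w(y):=\kappa(w^{-1}\psi^\bullet(y))-\kappa(w^{-1}\psi_0(y))
\qquad\text{for }y\in U.
\]
For any $y\in Y$, at most one of the points $wy$ ($w\in W$) lies in $U$. Hence
\[
\kappa(\psi_1(y))-\kappa(\psi_0(y))=\sum_{w\in W}\lambda_w(wy).
\]
By invariance, $\nu$ gives the right-hand side the same value as
$\sum_w\lambda_w$. This last function is continuous, vanishes outside $U$, and
equals $\Res(\psi^\bullet(y),\psi_0(y))$ at $y\in U$. So it takes its values in
$\Lambda$, and its charge lies in $\Lambda\otimes R$.
\end{proof}

\subsection{Frequency sets}

The \emph{frequency set} of $(\gA,\sP)$ is the compact convex set
\[
\Delta=\Delta(\gA,\sP):=\Big\{\int\kappa\,d\mu\ ;\ \mu\in M(\gA)\Big\}\subset\R^\sP.
\]

\begin{prop}\label{P:freq}
Let $Y$ be a free $\Gamma$-space with a real charge $\nu$ of mass $1$, and let
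$\psi:Y\to\gA$ be a morphism.
\begin{enumerate}
\item[\bf(a)] $\aff\Delta=\nu(\kappa\circ\psi)+\Lambda\otimes\R$.
\item[\bf(b)] Every point of $\ri\Delta$ has strictly positive coordinates.
\item[\bf(c)] $\aff\Delta$ contains a rational point.
\end{enumerate}
\end{prop}
\begin{proof}
{\bf(a)} Let $\mu\in M(\gA)$. The free $\Gamma$-space $Y\times\gA$ carries the
product charge $\nu\otimes\mu$. Apply Theorem \ref{T:residue} to the morphisms
$(y,\ba)\mapsto\psi(y)$ and $(y,\ba)\mapsto\ba$. This gives
$\int\kappa\,d\mu\in\nu(\kappa\circ\psi)+\Lambda\otimes\R$.

It remains to show that each residue is parallel to $\aff\Delta$. Let
$\ba,\bb,J$ be as in (\ref{E:transplant}), and fix $\rho\in M(Y)$. Choose a
clopen set $U$ with $\rho(U)>0$ whose translates $gU$, for $g\in J^+\cup FJ^+$,
are disjoint. For $y\in U$ and $g\in J^+$, colour $gy$ with $a_g$. By Lemma
\ref{L:extend} this extends to a morphism $\psi_\ba:Y\to\gA$. Recolouring $gy$
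with $b_g$, for $y\in U$ and $g\in J$, gives a second morphism
$\psi_\bb:Y\to\gA$. The function $\kappa\circ\psi_\ba-\kappa\circ\psi_\bb$
equals $\kappa(g\ba)-\kappa(g\bb)$ on $gU$ for each $g\in W^{-1}J$, and
vanishes elsewhere. Thus two points of $\Delta$ differ by
$\rho(U)\Res(\ba,\bb)$.

{\bf(b)} In this construction $\psi_\ba(U)$ lies in the atom of $\ba$, because
$W\subset J^+$. So each coordinate is nonnegative on $\Delta$ and positive
somewhere on $\Delta$. It is therefore positive on $\ri\Delta$.

{\bf(c)} Compose an invariant probability measure on $Y$ with a $\Q$-linear map
$\R\to\Q$ which fixes $1$. The result is a rational charge of mass $1$. Now
use (a).
\end{proof}

\begin{example}
Let $\gA=\{0,1\}^\Z$, partitioned by the words $00,01,10,11$ at the origin.
Inserting $1$ or $11$ into the zero configuration gives residues $(-2,1,1,0)$
and $(-3,1,1,1)$. These generate $\Lambda$, and $\Delta$ is the triangle of
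probability vectors whose two middle coordinates agree.\hfill$\diamondsuit$
\end{example}

\section{The Divisibility Obstruction}\label{S:obs}

In this section we identify the frequencies which no free action can avoid.
Theorem \ref{T:charge} describes them in terms of charges, and Corollary
\ref{C:torsion} relates them to torsion.

\subsection{Forced frequencies}

Say that $r\in\Q$ is \emph{forced} if every free $\Gamma$-space $Y$ has a
function $f\in C(Y,\Z)$ with $\int f\,d\mu=r$ for all $\mu\in M(Y)$. The forced
numbers form a group $\QG$, with $\Z\subset\QG\subset\Q$. Every free
$\Gamma$-space maps to $\Omega$, so it is enough to find $f$ for $Y=\Omega$.

\begin{thm}\label{T:charge}
{\bf(a)} $\Omega$ carries a $\QG$-valued charge of mass $1$.

{\bf(b)} If some free $\Gamma$-space carries an $R$-valued charge of mass $1$,
then $\QG\subset R$.
\end{thm}
\begin{proof}
{\bf(a)} Choose clopen partitions $\sP_j$ of $\Omega_j$ such that $\sP_{j+1}$
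refines the preimage of $\sP_j$, and such that every clopen subset of $\Omega$
is a union of preimages of atoms for large $j$. Let $\Lambda_j$ and $\Delta_j$
be the associated residue lattices and frequency sets. Let $A_j$ be the set of
points of $\aff\Delta_j$ with all coordinates in $\QG$.

\Claim{1}{$A_j$ is nonempty.}

By Proposition \ref{P:freq}(a,c), the linear span of $\Delta_j$ is spanned by
its group $V$ of integer points. Summing coordinates maps $V$ onto $k\Z$ for
some $k\geq1$. Since $V$ is a direct summand of $\Z^{\sP_j}$, there is an
integer vector $h$ whose inner product with each $v\in V$ is $1/k$ times the
coordinate sum of $v$. Viewed as a function on $\Omega$, the vector $h$ has
integral $1/k$ for every invariant measure. So $1/k\in\QG$. If $v\in V$ has
coordinate sum $k$, then $v/k\in A_j$.

\Claim{2}{$A_j$ is a finite union of cosets of $\Lambda_j\otimes\QG$.}

Let $\bar\Lambda_j$ be the group of integer points in $\Lambda_j\otimes\R$. It
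is a direct summand of $\Z^{\sP_j}$, so $A_j$ is a coset of
$\bar\Lambda_j\otimes\QG$ by Proposition \ref{P:freq}(a). We have
$n\bar\Lambda_j\subset\Lambda_j$ for some $n\geq1$. Finally, $\QG/n\QG$ is
finite, because $\QG$ is a subgroup of $\Q$. This proves Claim 2.

\medskip
The summation map $\R^{\sP_{j+1}}\to\R^{\sP_j}$ sends $A_{j+1}$ into $A_j$. It
sends $\Lambda_{j+1}$ \emph{onto} $\Lambda_j$, because homoclinic pairs in
$\Omega_j$ lift to homoclinic pairs in $\Omega_{j+1}$. By K\"onig's lemma, we
can choose one coset in each $A_j$ so that each chosen coset maps into the
previous one. By the surjectivity just noted, it maps onto the previous one. So
there is a compatible sequence of points $v_j\in A_j$.

This sequence defines a homomorphism $\nu:C(\Omega,\Z)\to\QG$ with $\nu(1)=1$.
For large $j$, a given function $f\circ g-f$ defines a linear functional on
$\R^{\sP_j}$. This functional vanishes on $\Delta_j$, hence at $v_j$. Thus $\nu$
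is a charge.

{\bf(b)} Let $\nu$ be such a charge on $Y$, and let $r\in\QG$. Choose
$f\in C(\Omega,\Z)$ with all integrals equal to $r$. For large $j$, it defines
an integer linear functional which equals $r$ on $\Delta_j$. By Proposition
\ref{P:freq}(a), for any morphism $\psi:Y\to\Omega_j$ we have
$r=\nu(f\circ\psi)\in R$.
\end{proof}

\subsection{Torsion}

\begin{cor}\label{C:torsion}
{\bf(a)} If $H\leq\Gamma$ is finite, then $1/|H|\in\QG$.

{\bf(b)} $\QG\subset\Z[1/p\ ;\ \Gamma\text{ has an element of prime order }p]$.
Thus $\QG=\Z$ if and only if $\Gamma$ is torsion-free.

{\bf(c)} If $\Gamma$ has a torsion-free subgroup of finite index $n$, then
$\QG\subset\frac1n\Z$.
\end{cor}
\begin{proof}
{\bf(a)} A free action of $H$ on a compact zero-dimensional space has a clopen
fundamental domain.

{\bf(b)} Let $R$ be the ring in the statement. For $g\neq e$, let $Y_g$ be the
set of $\ba\in\{0,1,2\}^\Gamma$ with $a_h\neq a_{gh}$ for all $h$. This is a
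product, over the cosets $\langle g\rangle h$, of copies of the space $C_g$ of
proper $3$-colourings of $\langle g\rangle$. The group $\Gamma$ acts by
permuting the factors and shifting them.

The space $C_g$ has a shift-invariant $R$-valued charge of mass $1$. If $g$ has
finite order, take the uniform measure on one orbit. If $g$ has infinite order,
take the counting measure on the three-point orbit of $\ldots012012\ldots$
\emph{minus} the counting measure on the two-point orbit of $\ldots0101\ldots$.

A product of charges of mass $1$ is well defined, even with infinitely many
factors, because a continuous integer-valued function involves only finitely
many of them. We obtain a $\Gamma$-invariant $R$-valued charge of mass $1$ on
each $Y_g$, and then on the free $\Gamma$-space $\prod_{g\neq e}Y_g$. Apply
Theorem \ref{T:charge}(b). (Products over lines are used in a similar way for
random colourings in \cite{HL}.)

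{\bf(c)} Let $\Gamma_0$ be the subgroup. By the proof of (b), some free
$\Gamma_0$-space $Y_0$ has an integer charge of mass $1$. The induced space
$\Gamma\times_{\Gamma_0}Y_0$ is a free $\Gamma$-space with an integer charge of
mass $n$. Divide by $n$ and apply Theorem \ref{T:charge}(b).
\end{proof}

The following example answers question \#\ref{Q:tors}.

\begin{example}\label{X:heis}
Let $q\geq2$, and let
$\Gamma=\langle s,t,z\ ;\ z\text{ central},\ z^q=e,\ st=zts\rangle$. Every
finite subgroup lies in $\langle z\rangle$, so it has order dividing $q$.
Nevertheless, $\QG=q^{-2}\Z$.

To see this, let $Y$ be a free $\Gamma$-space, and let $B$ be a clopen
fundamental domain for $\langle z\rangle$. Define $\theta:Y\to\Z/q$ by
$\theta=i$ on $z^iB$. For $g\in\{s,t\}$, let $c_g(y)\in\{0,\dots,q-1\}$
represent $\theta(gy)-\theta(y)$. These functions are $z$-invariant, so they
form an equivariant $1$-cochain for the $\Z^2$-action on $Y/\langle z\rangle$.
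Its coboundary is congruent modulo $q$ to $\theta(sty)-\theta(tsy)=1$. That is,
\[
c_t(y)+c_s(ty)-c_s(y)-c_t(sy)=1+q\,n(y)
\]
for some $z$-invariant $n\in C(Y,\Z)$. The left side has mean zero for every
invariant measure. So the $2$-cocycle $n$ has mean $-1/q$, and $n\cdot1_B$ has
mean $-1/q^2$. Hence $q^{-2}\in\QG$. The reverse inclusion follows from
Corollary \ref{C:torsion}(c), since $\langle s^q,t\rangle\cong\Z^2$ has index
$q^2$.

By contrast, $\Z/q\times\Z^2$ has the same finite subgroups, and its group of
forced frequencies is $q^{-1}\Z$, by Corollary \ref{C:torsion}(a,c).
\hfill$\diamondsuit$
\end{example}

\section{Realization by Free Minimal Actions}\label{S:real}

Let $S$ be a minimal homeomorphism of a Cantor set $X$, and let $K$ be its set
of invariant probability measures. Define a group of real functions on $K$ by
\[
G:=\Big\{\mu\mapsto\int f\,d\mu\ ;\ f\in C(X,\Z)\Big\}.
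\]
With its strict order and the unit $1$, this is the orbit equivalence invariant
of \cite{GPS}. We identify real numbers with constant functions on $K$.

\begin{thm}\label{T:main}
There is a free minimal action of $\Gamma$ on $X$ whose set of invariant
probability measures is exactly $K$ if and only if $\QG\subset G$.
\end{thm}

\begin{cor}\label{C:main}
\begin{enumerate}
\item[\bf(a)] Such an action exists for every $S$ if and only if $\Gamma$ is
torsion-free.
\item[\bf(b)] For every $D\geq1$, every minimal homeomorphism of a Cantor set
is orbit equivalent to a free minimal $\Z^D$-action. Thus the orbit equivalence
classes of free minimal Cantor $\Z^D$-systems are the same for all $D$.
\item[\bf(c)] Let $G_0\leq\R$ be countable and dense, with $1\in G_0$. Then
$G_0$ is the group generated by the clopen values of a free, minimal, uniquely
ergodic Cantor $\Gamma$-system if and only if $\QG\subset G_0$.
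\end{enumerate}
\end{cor}
\begin{proof}
{\bf(a)} Use Corollary \ref{C:torsion}(b). For necessity, note that a Sturmian
system has $G=\Z+\alpha\Z$ with $\alpha$ irrational, so $G\cap\Q=\Z$.

{\bf(b)} The classification theorem of \cite{GMPS2} says that a free minimal
Cantor $\Z^D$-system and a free minimal Cantor $\Z^{D'}$-system are orbit
equivalent if and only if some homeomorphism carries the invariant probability
measures of one onto those of the other. It also says that each such system is
orbit equivalent to a $\Z$-system. Combine this with (a).

{\bf(c)} By \cite{HPS}, every noncyclic simple dimension group with an order
unit is the dimension group of a minimal Cantor homeomorphism. Applied to
$G_0$, this gives a uniquely ergodic $S$ with $G=G_0$.
\end{proof}

We will construct the action in Theorem \ref{T:main} as an inverse limit of
roomy subshifts. The bonding maps are built in \S\ref{S:castle}, and they are
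matched with $X$ in \S\ref{S:model}.

\subsection{Narrowing the frequencies without losing residues}\label{S:castle}

Fix a roomy subshift $\gA$ and a clopen partition $\sP$, with
$F,W,\kappa,\Lambda,\Delta$ as in \S\ref{S:res}. Our aim is the following.

\begin{prop}\label{P:narrow}
Let $p_1,\dots,p_k\in\Delta$ and $\varepsilon>0$. There is a finite alphabet
$\sB$ such that, for all large $N$, the roomy subshift
$\gA':=\Omega_N\times\sB^\Gamma$ has a morphism $\varphi:\gA'\to\gA$ with these
properties.
\begin{enumerate}
\item[\bf(a)] For every $\rho\in M(\gA')$, the vector
$\int\kappa\circ\varphi\,d\rho$ is within $\varepsilon$ of
$\conv\{p_1,\dots,p_k\}$.
\item[\bf(b)] For each $i$, some such vector is within $\varepsilon$ of $p_i$.
\item[\bf(c)] $\Lambda$ is generated by the residues of the $\varphi$-images of
homoclinic pairs in $\gA'$.
\end{enumerate}
\end{prop}

We need the clopen form of the Ornstein--Weiss quasitiling theorem. An
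\emph{$(E,\eta)$-castle} in $Y$ is a finite family of pairs $(V_j,T_j)$, where
$V_j\subset Y$ is nonempty and clopen, and $T_j\ni e$ is $(E,\eta)$-invariant.
We require that the \emph{levels} $tV_j$ ($t\in T_j$) be pairwise disjoint, and
that their union have measure greater than $1-\eta$ for every measure in
$M(Y)$. \emph{Every free $\Gamma$-space has an $(E,\eta)$-castle, for every
finite $E\subset\Gamma$ and every $\eta>0$}; see \cite{DH} or \cite[\S3]{KS}.
The preimage of a castle under a surjective morphism is again a castle.

For a finite set $T\subset\Gamma$ and $\ba\in\gA$, put
\[
T^\circ:=\{t\in T\ ;\ Ft\subset T\},\qquad
\Av_T(\ba):=\frac1{|T|}\sum_{t\in T}\kappa(t\ba).
\]

\begin{lemma}\label{L:stamp}
Let $(V_j,T_j)_j$ be an $(E,\eta)$-castle in a free $\Gamma$-space $Y$, where
$E\supset W\cup FW$ and $\eta<1$. Let $y\mapsto\ba^y$ be a continuous map from
$V:=\bigsqcup_jV_j$ to $\gA$. For $y\in V_j$, put $v(y):=\Av_{T_j}(\ba^y)$.
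\begin{enumerate}
\item[\bf(a)] There is a morphism $\psi:Y\to\gA$ such that $\psi(y)$ agrees
with $\ba^y$ on $T_j^\circ$ for all $j$ and all $y\in V_j$.
\item[\bf(b)] For any such $\psi$ and any $\rho\in M(Y)$, the vector
$\int\kappa\circ\psi\,d\rho$ is within $4\eta$ of $\int v\,d\tilde\rho$. Here
$\tilde\rho$ is the probability measure on $V$ proportional to
$\sum_j|T_j|\,\rho|_{V_j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf(a)} For $y\in V_j$ and $t\in T_j^\circ$, colour $ty$ with $a^y_t$. All
neighbours of $ty$ lie in $T_jy$, so no constraint is violated. Apply Lemma
\ref{L:extend}.

{\bf(b)} If $y\in V_j$ and $Et\subset T_j$, then $Wt\subset T_j^\circ$, so
$\kappa(\psi(ty))=\kappa(t\ba^y)$. The other levels have total measure less than
$\eta$, and contribute an error of at most $2\eta$. The complement of the
castle and the normalization of $\tilde\rho$ each contribute at most $\eta$.
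\end{proof}

\begin{lemma}\label{L:typical}
Let $p\in\Delta$ and $\varepsilon>0$. For every sufficiently invariant finite
set $T$, there is some $\ba\in\gA$ with $\|\Av_T(\ba)-p\|<\varepsilon$.
\end{lemma}
\begin{proof}
Write $p=\int\kappa\,d\mu$, and let $\rho_0\in M(\Omega)$ be ergodic. Let
$Y:=\Omega\times\gA^\Gamma$, where $\Gamma$ acts on $\gA^\Gamma$ by shifting the
indices. The measure $\rho:=\rho_0\times\mu^{\otimes\Gamma}$ is ergodic, because
its Bernoulli factor is mixing.

Pull back a castle from $\Omega$, with $\eta<\min\{1,\varepsilon/5\}$, and apply
Lemma \ref{L:stamp} to $\ba^{(\omega,\zeta)}:=\zeta_e$. The invariance of $\mu$
gives $\int v\,d\tilde\rho=p$. So $\int\kappa\circ\psi\,d\rho$ is within $4\eta$
of $p$. By the mean ergodic theorem, $\Av_T\circ\psi$ converges in $L^2(\rho)$
to $\int\kappa\circ\psi\,d\rho$ along every F\o lner sequence. Take
$\ba=\psi(y)$ for a suitable $y$.
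\end{proof}

\begin{proof}[Proof of Proposition \ref{P:narrow}]
Choose homoclinic pairs $(\ba^l,\bb^l)$, for $1\leq l\leq L$, whose residues
generate $\Lambda$. Choose a finite set $J\ni e$ outside which every pair
agrees. Let $0<\eta<\min\{1,\varepsilon/6\}$. Take a castle $(V_j,T_j)_j$ in
$\Omega$ which satisfies the hypotheses of Lemma \ref{L:stamp} for this $\eta$,
and whose shapes are so invariant that the following hold.
\begin{itemize}
\item[[i{]}] For all $j,i$, some $\bc^{j,i}\in\gA$ has
$\|\Av_{T_j}(\bc^{j,i})-p_i\|<\eta$ (Lemma \ref{L:typical}).
\item[[ii{]}] For all $j$, some $t_j\in T_j$ has $J^+t_j\subset T_j^\circ$.
\item[[iii{]}] Changing a configuration at $|J^+\cup FJ^+|$ sites changes
$\Av_{T_j}$ by less than $\eta$.
\end{itemize}
Condition [iii] is available because sufficiently invariant subsets of an
infinite group are large.

Let $\bc^{j,i,l,0}\in\gA$ agree with $t_j^{-1}\ba^l$ on $J^+t_j$, and with
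$\bc^{j,i}$ outside $(J^+\cup FJ^+)t_j$. No constraint joins these two regions,
so such a configuration exists. Overwrite it with $t_j^{-1}\bb^l$ on $Jt_j$ to
obtain $\bc^{j,i,l,1}$, which is in $\gA$ by (\ref{E:transplant}). Both
configurations have $T_j$-average within $2\eta$ of $p_i$.

Let $\sB_0:=\{1,\dots,k\}\times\{1,\dots,L\}$ and $\sB:=\sB_0\times\{0,1\}$.
First apply Lemma \ref{L:stamp}(a) on $\Omega\times\sB_0^\Gamma$, assigning
$\bc^{j,i,l,0}$ to $(\omega,\beta)$ when $\omega\in V_j$ and $\beta_e=(i,l)$.
Pull the resulting colouring back to $\Omega\times\sB^\Gamma$. Then, for each
$y=(\omega,\beta)$ with $\omega\in V_j$ and $\beta_e=(i,l,1)$, and each
$g\in J$, recolour the point $gt_jy$ with $b^l_g$. By [ii], every constraint
affected by this recolouring lies in $T_j^\circ y$. So we obtain a morphism
$\varphi:\Omega\times\sB^\Gamma\to\gA$. If $\omega\in V_j$ and
$\beta_e=(i,l,u)$, then $\varphi(\omega,\beta)$ agrees with $\bc^{j,i,l,u}$ on
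$T_j^\circ$.

Lemma \ref{L:stamp}(b) now gives (a), with error at most $6\eta$. It gives (b)
for any invariant measure under which $\beta$ is constantly $(i,1,0)$. For (c),
take $\omega\in V_j$, and change $\beta_e$ from $(1,l,0)$ to $(1,l,1)$. This
changes $\varphi(\omega,\beta)$ only on $Jt_j$. By (\ref{E:transplant}), the
residue of the change is $\Res(\ba^l,\bb^l)$.

Finally, the colouring of $\varphi$ depends on finitely many coordinates, so
$\varphi$ factors through $\Omega_N\times\sB^\Gamma$ for all large $N$.
Invariant measures on this factor lift to $\Omega\times\sB^\Gamma$, so (a), (b)
and (c) descend to it.
\end{proof}

\subsection{Finite models}\label{S:model}

We first record three standard properties of $S$. Part (c) is essentially due
to Glasner and Weiss \cite{GW}.

\begin{lemma}\label{L:S}
\begin{enumerate}
\item[\bf(a)] Let $h:X\to\R^n$ be continuous, and let $O$ be an open set
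containing $\{\int h\,d\mu\ ;\ \mu\in K\}$. For all large $r$, the function
$\frac1r\sum_{j<r}h\circ S^j$ takes its values in $O$.
\item[\bf(b)] If $f:X\to\R$ is locally constant, then $\mu\mapsto\int f\,d\mu$
is a uniform limit of elements of $G$.
\item[\bf(c)] Let $B\subset X$ be clopen. Let $g_1,\dots,g_s\in G$ be strictly
positive, with $\sum_ig_i(\mu)=\mu(B)$ for all $\mu\in K$. Then $B$ has a clopen
partition $B_1,\dots,B_s$ with $\mu(B_i)=g_i(\mu)$ for all $i$ and all
$\mu\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf(a)} Every limit of empirical measures along orbit segments of increasing
length belongs to $K$.

{\bf(b)} Take a Kakutani--Rokhlin partition with all heights at least $r$, such
that $f$ is constant on each level. Sum $f$ over each tower, round to an
integer, and place the result on the base of that tower. This changes each
integral by at most $1/r$.

{\bf(c)} By induction it suffices to construct $B_1$ when $s\geq2$. Let
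$f\in C(X,\Z)$ represent $g_1$. By (a), the sums of $f$ and of $1_B-f$ over all
long orbit segments are positive. Take a tall Kakutani--Rokhlin partition with
$f$ and $1_B$ constant on each level. In each tower, the sum of $f$ is a
positive integer, smaller than the number of levels contained in $B$. Put that
many of these levels into $B_1$.
\end{proof}

From now on assume that $\QG\subset G$, and fix a $\QG$-valued charge $\nu$ of
mass $1$ on $\Omega$, as provided by Theorem \ref{T:charge}(a).

A \emph{model} is a triple $(\gA,\sP,\sR)$. Here $\gA$ is a roomy subshift,
$\sP$ is a clopen partition of $\gA$, and $\sR=\{R_P\}_{P\in\sP}$ is a clopen
partition of $X$ indexed by $\sP$. We require that the function
$m:K\to\R^\sP$ given by $m(\mu):=(\mu(R_P))_{P\in\sP}$ satisfy:
\begin{description}
\item[(M1)] $m(K)\subset\ri\Delta(\gA,\sP)$.
\item[(M2)] $m\in\nu(\kappa\circ\psi)+\Lambda(\gA,\sP)\otimes G$ for some
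morphism $\psi:\Omega\to\gA$.
\end{description}
By Theorem \ref{T:residue} and the inclusion $\QG\subset G$, condition (M2)
then holds for \emph{every} morphism $\psi:\Omega\to\gA$.

A model $(\gA',\sP',\sR')$ \emph{refines} $(\gA,\sP,\sR)$ along a morphism
$\varphi:\gA'\to\gA$ if each $P'\in\sP'$ is mapped into some $P\in\sP$, and
$R'_{P'}\subset R_P$ for this $P$. Whenever $\sP'$ refines $\varphi^{-1}\sP$, we
write $\pi:\R^{\sP'}\to\R^\sP$ for the summation map, so that
$\pi\circ\kappa'=\kappa\circ\varphi$. The map $\pi$ does not increase norms.
Morphisms of subshifts preserve homoclinic pairs, so $\pi\Lambda'\subset\Lambda$.

The next two lemmas refine a model on the side of $X$ and on the side of $\gA$,
respectively.

\begin{lemma}\label{L:back}
Let $(\gA,\sP,\sR)$ be a model, and let $\sR'$ be any clopen partition refining
$\sR$. Then $\sR'$ belongs to a model $(\gA',\sP',\sR')$ which refines
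$(\gA,\sP,\sR)$.
\end{lemma}
\begin{proof}
Let $I_P$ be the set of atoms of $\sR'$ inside $R_P$. Put $\sB:=\prod_PI_P$ and
$\gA':=\gA\times\sB^\Gamma$, and let $\varphi$ be the projection. To $i\in I_P$,
assign the atom of $\sP'$ consisting of all $(\ba,\beta)$ such that $\ba\in P$
and the $P$-coordinate of $\beta_e$ is $i$.

Changing $\beta_e$ alone shows that $\Lambda'$ contains the difference of the
basis vectors of $i$ and $i'$, for any $i,i'\in I_P$. These differences generate
the kernel of $\pi$ over $\Z$, and also over $G$. Homoclinic pairs lift, so
$\pi\Lambda'=\Lambda$. Hence a vector in $G^{\sP'}$ lies in $\Lambda'\otimes G$
whenever its image lies in $\Lambda\otimes G$. This gives (M2).

Next, $\Delta'=\{v\geq0\ ;\ \pi v\in\Delta\}$. Indeed, given such a $v$, choose
$\mu\in M(\gA)$ with frequency vector $\pi v$. Independently of $\ba$, let the
labels $\beta_g$ be i.i.d., with $P$-coordinate equal to $i$ with probability
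$v_i/(\pi v)_P$ (or arbitrary, if $(\pi v)_P=0$). This gives an invariant
measure with frequency vector $v$. Each $m'(\mu)$ has positive coordinates,
because $S$ is minimal, and $\pi m'(\mu)=m(\mu)\in\ri\Delta$. So (M1) holds.
\end{proof}

\begin{lemma}\label{L:forth}
Let $(\gA,\sP,\sR)$ be a model and let $\varepsilon>0$. There is a subshift
$\gA'=\Omega_N\times\sB^\Gamma$, with $N$ as large as desired, and a morphism
$\varphi:\gA'\to\gA$, such that:
\begin{enumerate}
\item[\bf(a)] For every $\rho\in M(\gA')$, the vector
$\int\kappa\circ\varphi\,d\rho$ is within $\varepsilon$ of $m(K)$.
\item[\bf(b)] Every clopen partition $\sP'$ which refines $\varphi^{-1}\sP$
belongs to a model $(\gA',\sP',\sR')$ which refines $(\gA,\sP,\sR)$ along
$\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Interiors in this proof are taken in $\aff\Delta$, unless they are denoted by
$\ri$. The set $m(K)$ is compact and convex, and lies in the interior of
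$\Delta$. Choose $p_1,\dots,p_k\in\Delta$, each within $\varepsilon/2$ of
$m(K)$, whose convex hull contains $m(K)$ in its interior. This last property
survives small perturbations of the $p_i$ in $\aff\Delta$.

Apply Proposition \ref{P:narrow} with a sufficiently small error, at most
$\varepsilon/2$. Then (a) holds. Moreover, for any $\sP'$ as in (b), parts (b)
and (c) of that proposition show that $m(K)$ lies in the interior of
$\pi\Delta'$, and that $\pi\Lambda'=\Lambda$. A linear map sends the relative
interior of a convex set onto that of its image. So the interior of
$\pi\Delta'$ is $\pi(\ri\Delta')$.

We must lift $m$ to $\sP'$ subject to both (M1) and (M2). We first satisfy them
separately.

\Claim{1}{There is a locally constant $h':X\to\ri\Delta'$ such that
$\tilde m(\mu):=\int h'\,d\mu$ satisfies $\pi\tilde m=m$.}

Let $h_0:X\to\R^\sP$ take the value of the $P$th basis vector on $R_P$, and let
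$\Pi$ be an affine projection of $\R^\sP$ onto $\aff\Delta$. For any $r$, the
function $h:=\frac1r\sum_{j<r}\Pi\circ h_0\circ S^j$ is locally constant, takes
values in $\aff\Delta$, and has $\int h\,d\mu=m(\mu)$. For large $r$, its values
lie in $\pi(\ri\Delta')$, by Lemma \ref{L:S}(a). Lift each of these finitely
many values to $\ri\Delta'$.

\Claim{2}{Let $\psi':\Omega\to\gA'$ be a morphism. There is some
$m_1\in\nu(\kappa'\circ\psi')+\Lambda'\otimes G$ with $\pi m_1=m$.}

Condition (M2), applied to $\varphi\circ\psi'$, says that
$m-\pi\nu(\kappa'\circ\psi')\in\Lambda\otimes G$. Since $\pi\Lambda'=\Lambda$,
this difference lifts to $\Lambda'\otimes G$. This proves Claim 2.

\medskip
By Proposition \ref{P:freq}(a), both $\tilde m$ and $m_1$ take their values in
$\aff\Delta'$. Hence $\tilde m-m_1$ takes its values in
$(\Lambda'\otimes\R)\cap\ker\pi$. Since $\pi$ is an integer matrix, this space
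is spanned by $\Lambda'\cap\ker\pi$. Let $\lambda_1,\dots,\lambda_s$ be a basis
of that lattice. Then
\[
\tilde m(\mu)-m_1(\mu)=\sum_i\Big(\int f_i\,d\mu\Big)\lambda_i
\]
for some locally constant real functions $f_i$. By Lemma \ref{L:S}(b), we may
approximate these coefficients uniformly by elements $g_i\in G$. Put
$m':=m_1+\sum_ig_i\lambda_i$.

Then $\pi m'=m$, and $m'$ lies in the coset required by (M2). The set
$\tilde m(K)$ is contained in $\conv h'(X)$, a compact subset of $\ri\Delta'$.
So $m'(K)\subset\ri\Delta'$ if the approximation is close enough. In particular,
by Proposition \ref{P:freq}(b), the coordinates of $m'$ are strictly positive
elements of $G$. Lemma \ref{L:S}(c) splits each $R_P$ into clopen sets whose
measures are the corresponding coordinates of $m'$. These sets form $\sR'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Necessity is immediate from the definition of $\QG$. For sufficiency, start
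from $\gA_1:=\Omega_1$ with the trivial partitions. This is a model, since
$\Delta=\{1\}$ and $\nu$ has mass $1$. Fix a compatible metric on $X$ and on each
subshift that appears.

Given a model $(\gA_n,\sP_n,\sR_n)$, apply Lemma \ref{L:back} and then Lemma
\ref{L:forth}. This yields a model $(\gA_{n+1},\sP_{n+1},\sR_{n+1})$, refining
the given one along a morphism $\varphi_n$, with the following properties.
\begin{itemize}
\item[[i{]}] Every atom of $\sR_{n+1}$ has diameter less than $1/n$.
\item[[ii{]}] $\gA_{n+1}$ has $\Omega_n$ as a factor.
\item[[iii{]}] For every $\rho\in M(\gA_{n+1})$, the vector
$\int\kappa_n\circ\varphi_n\,d\rho$ is within $1/n$ of $m_n(K)$, and has
positive coordinates.
\item[[iv{]}] For every $j\leq n+1$, the image in $\gA_j$ of each atom of
$\sP_{n+1}$ has diameter less than $1/n$.
\end{itemize}
For positivity in [iii], take $\varepsilon$ smaller than the minimum of the
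coordinates on the compact set $m_n(K)$.

Let $X_\infty$ be the inverse limit of the $\gA_n$. It is a $\Gamma$-space, and
it is free by [ii]. It carries an invariant measure, so by [iii] every atom of
$\sP_n$ has nonempty preimage in $X_\infty$. These preimages form a refining
sequence of clopen partitions, which generates the topology by [iv]. The
partitions $\sR_n$ generate the topology of $X$ by [i]. The correspondence
$P\leftrightarrow R_P$ respects inclusions, so it defines a homeomorphism
$X_\infty\cong X$. We use it to transfer the free action to $X$.

\Claim{1}{Every $\Gamma$-invariant probability measure $\lambda$ belongs to $K$.}

By [iii], for each $n$ there is some $\mu_n\in K$ with
$\sum_{R\in\sR_n}|\lambda(R)-\mu_n(R)|\leq1/n$. Thus $\mu_n\to\lambda$ weakly,
and $K$ is closed.

\Claim{2}{Every $\mu\in K$ is $\Gamma$-invariant.}

Let $U\subset X_\infty$ be clopen and let $g\in\Gamma$. Then $U$ is the preimage
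of a clopen subset of some $\gA_j$. Let $U_n$ be the preimage of that subset in
$\gA_n$, for $n\geq j$. By [iv], for large $n$ both $U_n$ and $gU_n$ are unions
of atoms of $\sP_n$. By (M1), some $\rho\in M(\gA_n)$ satisfies
$\rho(P)=\mu(R_P)$ for all $P\in\sP_n$. Therefore
$\mu(U)=\rho(U_n)=\rho(gU_n)=\mu(gU)$. This proves Claim 2.

\medskip
Thus the invariant probability measures of the action are exactly $K$. By
amenability, any nonempty closed invariant set supports one of them. All of
them have full support, because $S$ is minimal. So the action is minimal.
\end{proof}

\begin{remark}
By the criterion of \cite{Mel}, a minimal Cantor $\Gamma$-action with dynamical
comparison has the same invariant measures as some minimal homeomorphism. So,
whenever comparison holds for all free minimal Cantor $\Gamma$-actions, Theorem
\ref{T:main} lists \emph{all} their sets of invariant measures. Comparison for
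amenable groups is treated in the recent preprint \cite{GL}. We have not used
it.\hfill$\diamondsuit$
\end{remark}

\subsection*{Conclusion:}

Residues of finite defects reduce the realization problem to the existence of
one invariant charge, and the group $\QG$ measures the obstruction to finding
it. We close with four problems which our arguments do not settle.

1. For general $\Gamma$, Theorem \ref{T:main} matches invariant measures.
Passing from there to orbit equivalence used \cite{GMPS2}, which concerns
$\Z^D$. For which other groups can the action be given the same orbits as $S$?

2. Our actions are inverse limits of subshifts. Can they always be chosen
expansive?

3. We have ignored infinitesimals. If $\Gamma$ is torsion-free, is every
noncyclic simple dimension group the full ordered group of coinvariants of a
free minimal Cantor $\Gamma$-system?

4. Example \ref{X:heis} shows that $\QG$ is sensitive to the cohomology of
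$\Gamma$. Is there a homological formula for it?

\begin{thebibliography}{GMPS10}
\small

\bibitem[CC19]{CC} P.~Cecchi and M.~I.~Cortez. Invariant measures for actions of
congruent monotileable amenable groups. \emph{Groups Geom. Dyn.} 13 (2019).

\bibitem[CM16]{CM} N.~Chandgotia and T.~Meyerovitch. Markov random fields,
Markov cocycles and the 3-colored chessboard. \emph{Israel J. Math.} 215 (2016).

\bibitem[CP14]{CP} M.~I.~Cortez and S.~Petite. Invariant measures and orbit
equivalence for generalized Toeplitz subshifts. \emph{Groups Geom. Dyn.} 8
(2014).

\bibitem[DH18]{DH} T.~Downarowicz and D.~Huczek. Dynamical quasitilings of
amenable groups. \emph{Bull. Pol. Acad. Sci. Math.} 66 (2018).

\bibitem[FH17]{FH} B.~Frej and D.~Huczek. Minimal models for actions of amenable
groups. \emph{Groups Geom. Dyn.} 11 (2017).

\bibitem[GMPS08]{GMPS1} T.~Giordano, H.~Matui, I.~F.~Putnam and C.~F.~Skau.
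Orbit equivalence for Cantor minimal $\Z^2$-systems. \emph{J. Amer. Math. Soc.}
21 (2008).

\bibitem[GMPS10]{GMPS2} T.~Giordano, H.~Matui, I.~F.~Putnam and C.~F.~Skau.
Orbit equivalence for Cantor minimal $\Z^d$-systems. \emph{Invent. Math.} 179
(2010).

\bibitem[GPS95]{GPS} T.~Giordano, I.~F.~Putnam and C.~F.~Skau. Topological orbit
equivalence and $C^*$-crossed products. \emph{J. Reine Angew. Math.} 469 (1995).

\bibitem[GL26]{GL} E.~Glasner and C.~Liu. Comparison and almost finiteness for
actions of amenable groups. Preprint, arXiv:2609.23702 (2026).

\bibitem[GW95]{GW} E.~Glasner and B.~Weiss. Weak orbit equivalence of Cantor
minimal systems. \emph{Internat. J. Math.} 6 (1995).

\bibitem[HPS92]{HPS} R.~H.~Herman, I.~F.~Putnam and C.~F.~Skau. Ordered Bratteli
diagrams, dimension groups and topological dynamics. \emph{Internat. J. Math.} 3
(1992).

\bibitem[HL16]{HL} A.~E.~Holroyd and T.~M.~Liggett. Finitely dependent coloring.
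\emph{Forum Math. Pi} 4 (2016).

\bibitem[KST99]{KST} A.~S.~Kechris, S.~Solecki and S.~Todorcevic. Borel
chromatic numbers. \emph{Adv. Math.} 141 (1999).

\bibitem[KS20]{KS} D.~Kerr and G.~Szab\'o. Almost finiteness and the small
boundary property. \emph{Comm. Math. Phys.} 374 (2020).

\bibitem[MP15]{MP} B.~Marcus and R.~Pavlov. An integral representation for
topological pressure in terms of conditional probabilities. \emph{Israel J.
Math.} 207 (2015).

\bibitem[Mel19]{Mel} J.~Melleray. Dynamical simplices and Fra\"iss\'e theory.
\emph{Ergodic Theory Dynam. Systems} 39 (2019).

\bibitem[Piv07]{Piv} M.~Pivato. Algebraic invariants for crystallographic
defects in cellular automata. \emph{Ergodic Theory Dynam. Systems} 27 (2007),
199--240.

\bibitem[PS24]{PS} L.~Poirier and V.~Salo. Contractible subshifts. Preprint,
arXiv:2401.16774 (2024).

\bibitem[Wei85]{Wei} B.~Weiss. Strictly ergodic models for dynamical systems.
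\emph{Bull. Amer. Math. Soc.} 13 (1985).

\end{thebibliography}

\end{document}
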